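\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\ul}{\underline}
\newcommand{\ti}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pinfp}{P_{\infty_+}}
\newcommand{\Pinfm}{P_{\infty_-}}
\newcommand{\Pzp}{P_{0,+}}
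\newcommand{\Pzm}{P_{0,-}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\AL}{AL}
\DeclareMathOperator{\sAL}{s-AL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Uniqueness and Growth for the Ablowitz--Ladik Hierarchy]
{Uniqueness and sharp growth in the algebro-geometric initial value problem
for the Ablowitz--Ladik hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37K10, 37K20; Secondary 37K60, 14H42, 11K60.}
\keywords{Ablowitz--Ladik hierarchy, complex-valued solutions, uniqueness,
theta divisor, shrinking targets.}

\begin{abstract}
We sharpen the theorem of Gesztesy, Holden, Michor, and Teschl that the
Ablowitz--Ladik hierarchy has global solutions for almost all complex-valued
algebro-geometric initial data of genus $p$. First, we prove uniqueness among all
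classical solutions obeying a mild growth restriction along two sequences of
lattice sites. Without a restriction, uniqueness fails. The initial divisors with
no global solution in this class form a set of Hausdorff dimension exactly
$2p-1$, unless the flow on the Jacobian is trivial.

Second, we determine how fast the global solutions grow in time. For every
nonsingular curve, every flow, and almost every initial divisor, the product
$\alpha\beta$ at a given site is either quasi-periodic, or it is
$O(t^2\log^{2+\eps}|t|)$ but not $O(t^2)$. For every nonperiodic flow, the
divisors with growth exponent $\kappa\in[2,\infty]$ form a set of dimension
$2p-1+2/\kappa$. No Diophantine condition is imposed.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

The aim of this paper is to find out in which sense the algebro-geometric initial
value problem for the Ablowitz--Ladik hierarchy is uniquely solvable, and how large
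its global solutions become. We begin with some background. The first nonlinear
member of the hierarchy is the system
\begin{align}
\begin{split}
-i\alpha_t-(1-\alpha\beta)(\alpha^-+\alpha^+)+2\alpha&=0,\\
-i\beta_t+(1-\alpha\beta)(\beta^-+\beta^+)-2\beta&=0,
\end{split} \label{1.1}
\end{align}
for complex-valued functions of $(n,t)\in\bbZ\times\bbR$, where
$f^\pm(n)=f(n\pm1)$. It goes back to Ablowitz and Ladik \cite{AL}, and for
$\beta=\pm\overline\alpha$ it discretizes the nonlinear Schr\"odinger equation.
Its finite genus solutions were analyzed by Miller, Ercolani, Krichever, and
Levermore \cite{MEKL}, and those of the whole hierarchy in \cite{GHMT07},
\cite{GHMT08}. For bounded data one has local existence and uniqueness in
$\ell^\infty(\bbZ)$ (see \cite{Michor}), and blow-up in finite time can occur
\cite{HKMMP}. Unbounded data have recently been treated for the real-valued Toda
lattice \cite{KXZ}, \cite{Zhang}.

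The problem we consider is
\begin{equation}
\AL_{\ul r}(\alpha,\beta)=0,\quad
(\alpha,\beta)\big|_{t=0}=\big(\alpha^{(0)},\beta^{(0)}\big),\quad
\sAL_{\ul p}\big(\alpha^{(0)},\beta^{(0)}\big)=0. \label{1.2}
\end{equation}
That is, the $\ul r$th flow is started at a solution of the $\ul p$th stationary
equation. Up to scaling, such initial data are described by a hyperelliptic curve
$\calK_p$ of genus $p$ and a divisor, which we regard as a point $x$ of the Jacobi
variety $J$ of $\calK_p$. Gesztesy, Holden, Michor, and Teschl \cite{GHMT10}
constructed a global solution of \eqref{1.2} for all $x$ in a set
$\calM_1\subset J$ of full measure (for the Toda hierarchy see \cite{GHT}). Their
theorem leaves two matters open.

$(i)$ Uniqueness is obtained in \cite{GHMT10} from a finite system of ordinary
differential equations. It therefore refers to solutions that satisfy the
stationary equation at all times. The $\ell^\infty$-theory does not exclude other
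solutions, since complex algebro-geometric data are in general unbounded. For the
same reason it is not clear that \eqref{1.2} is unsolvable when $x\notin\calM_1$.

$(ii)$ It is remarked at the end of \cite[Sect.\ 6]{GHMT10} that the solutions will
in general be unbounded, as linear motions on a torus are generically dense. No
upper or lower bound on their growth is given.

Concerning $(i)$, we show that a global solution of \eqref{1.1} is \emph{never}
determined by its initial data within the class of all classical solutions (Lemma
\ref{l3.6}). We then call a solution \emph{moderate} if, roughly speaking, products
of $\alpha$ and $\beta$ at nearby sites are $o((|n|\log|n|)^{1/r})$ along
\emph{some} sequences $n\to+\infty$ and $n\to-\infty$, where $r$ is the order of
the flow. Nothing is assumed at the remaining sites. We prove that \eqref{1.2} has a
moderate global solution if and only if $x\in\calM_1$, and that it is unique. The
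exceptional divisors form a set of Hausdorff dimension $2p-1$ whenever the flow on
$J$ is nontrivial (Theorem \ref{t5.1}).

The proof starts from the factorization of transfer matrices implied by the
zero-curvature equation. This is a known way of evolving Weyl functions, see
Sakhnovich \cite{Sakh}, and the evolution of Weyl solutions yields uniqueness in
self-adjoint problems \cite{BDLV}, \cite{LY}. In our setting neither
self-adjointness nor uniform bounds are available. They are replaced by the maximum
principle in the spectral parameter and a Phragm\'en--Lindel\"of argument.

Concerning $(ii)$, we study the scaling invariant quantity $\alpha\beta$. For every
nonsingular curve, every flow, almost every $x$, and every $n$, the function
$(\alpha\beta)(n,\cdot)$ is either quasi-periodic or satisfies
\begin{equation}
\limsup_{t\to\pm\infty}\frac{|(\alpha\beta)(n,t)|}{t^2}=\infty,\qquad
\lim_{t\to\pm\infty}\frac{|(\alpha\beta)(n,t)|}{t^2\log^{2+\eps}|t|}=0,
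\quad \eps>0 \label{1.3}
\end{equation}
(Theorem \ref{t5.2}). If the flow on $J$ is not periodic, the divisors with growth
exponent $\kappa\in[2,\infty]$ form a set of Hausdorff dimension $2p-1+2/\kappa$
(Theorem \ref{t5.3}). For almost every curve the quasi-periodic alternative is
absent (Theorem \ref{t5.4}).

The lower bound in \eqref{1.3} is a shrinking target problem: One has to show that a
linear flow on $J$ comes very close to the theta divisor. For rotations of the
circle, Kim \cite{Kim} proved $\liminf_{n\to\infty} n\dist(n\omega-s,\bbZ)=0$ for
every irrational $\omega$ and almost every $s$. The corresponding dimension formula
is due to Bugeaud \cite{Bug} and Schmeling and Troubetzkoy \cite{ST}. For $p=1$ our
problem essentially reduces to these results. On tori of higher dimension, results
of this kind depend on the arithmetic of the frequencies (cf.\ \cite{BDGW}), and
Galatolo and Peterlongo \cite{GP} found minimal translations for which even the
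logarithm law for small balls fails. Here the frequencies are dictated by the curve.
We avoid all assumptions on them by using the curvature of the theta divisor,
together with a lattice point estimate which confines the harmful resonances to two
directions.

The paper is organized as follows. Section \ref{s2} collects the facts we need about
the hierarchy and its algebro-geometric solutions. Uniqueness is the subject of
Section \ref{s3}, and the shrinking target theorem that of Section \ref{s4}. Our
principal results are derived in Section \ref{s5}. Appendix \ref{sA} estimates the
sublevel sets of the theta function, and Appendix \ref{sB} contains the lattice point
estimate. Throughout, $c$ and $C$ denote positive constants which may change from
line to line, and $A\asymp B$ means $cB\le A\le CB$.

\section{The Hierarchy and Its Algebro-Geometric Solutions in a Nutshell} \label{s2}

This section summarizes material from \cite{GHMT07}, \cite{GHMT08}, and
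\cite{GHMT10}, where the proofs can be found.

Starting from $\hat g_{0,+}=\frac12$, $\hat f_{0,+}=-\alpha^+$, and
$\hat h_{0,+}=\beta$, the homogeneous coefficients of the hierarchy are generated by
(cf.\ \cite[Lemma A.3]{GHMT08})
\begin{align}
\begin{split}
\hat g_{k+1,+}&=\sum_{j=0}^k\hat f_{k-j,+}\hat h_{j,+}
-\sum_{j=1}^k\hat g_{k+1-j,+}\hat g_{j,+},\\
\hat f^-_{k+1,+}&=\hat f_{k,+}-\alpha(\hat g_{k+1,+}+\hat g^-_{k+1,+}),\\
\hat h_{k+1,+}&=\hat h^-_{k,+}+\beta(\hat g_{k+1,+}+\hat g^-_{k+1,+}).
\end{split} \label{2.1}
\end{align}
Up to summation constants, the first line can be replaced by the linear relation
$\hat g_{k+1,+}-\hat g^-_{k+1,+}=\alpha\hat h^-_{k,+}+\beta\hat f_{k,+}$.
Interchanging $\alpha$ and $\beta$ in $\hat h_{k,+},\hat g_{k,+},\hat f_{k,+}$ defines
$\hat f_{k,-},\hat g_{k,-},\hat h_{k,-}$, in this order. By induction, all of these
are polynomials in the shifts of $\alpha,\beta$ by at most $k+1$ sites. Moreover,
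with $0\le j\le k$, their monomials have the following degrees in $(\alpha,\beta)$:
\begin{equation}
(j+1,j)\text{ for }\hat f_{k,\pm},\qquad (j,j)\text{ for }\hat g_{k,\pm},\qquad
(j,j+1)\text{ for }\hat h_{k,\pm}. \label{2.2}
\end{equation}
The first line of \eqref{2.1} says that the formal series
\begin{equation}
\widehat S(z)=\sum_{k=0}^\infty z^{-k}
\begin{pmatrix}\hat g_{k,+}&-z^{-1}\hat f_{k,+}\\
\hat h_{k,+}&-\hat g_{k,+}\end{pmatrix}
\quad\text{satisfies}\quad \det\widehat S=-\tfrac14. \label{2.3}
\end{equation}

Given constants $c_{k,\pm}\in\bbC$, let
$f_{k,\pm}=\sum_{j=0}^kc_{k-j,\pm}\hat f_{j,\pm}$, and define $g_{k,\pm}$, $h_{k,\pm}$
in the same way. For $\ul p=(p_-,p_+)\in\bbN_0^2$ put
\begin{align*}
F_{\ul p}&=\sum_{k=1}^{p_-}f_{p_--k,-}z^{-k}+\sum_{k=0}^{p_+-1}f_{p_+-1-k,+}z^k,\\
G_{\ul p}&=\sum_{k=1}^{p_-}g_{p_--k,-}z^{-k}+\sum_{k=0}^{p_+}g_{p_+-k,+}z^k,\qquad
K_{\ul p}=G_{\ul p}+g_{p_-,-}-g_{p_+,+},\\
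H_{\ul p}&=\sum_{k=0}^{p_--1}h_{p_--1-k,-}z^{-k}+\sum_{k=1}^{p_+}h_{p_+-k,+}z^k.
\end{align*}
A tilde marks the same quantities formed with $\ul r=(r_-,r_+)$ and a second set of
constants $\tilde c_{k,\pm}$. In terms of the matrices
\begin{equation}
U=\begin{pmatrix}z&\alpha\\ z\beta&1\end{pmatrix},\quad
S=\begin{pmatrix}G_{\ul p}&-F_{\ul p}\\ H_{\ul p}&-G_{\ul p}\end{pmatrix},\quad
W=i\begin{pmatrix}\ti G_{\ul r}&-\ti F_{\ul r}\\
\ti H_{\ul r}&-\ti K_{\ul r}\end{pmatrix},
\end{equation}
the equations $\sAL_{\ul p}(\alpha,\beta)=0$ (normalized by $K_{\ul p}=G_{\ul p}$) and
$\AL_{\ul r}(\alpha,\beta)=0$ read
\begin{equation}
SU=US^-\quad\text{and}\quad U_t=WU-UW^-, \label{2.5}
\end{equation}
respectively. Explicitly, the second one is
\begin{align}
\begin{split}
-i\alpha_t&=\alpha(\tilde g_{r_+,+}+\tilde g^-_{r_-,-})
-\tilde f_{r_+-1,+}+\tilde f^-_{r_--1,-},\\
-i\beta_t&=-\beta(\tilde g^-_{r_+,+}+\tilde g_{r_-,-})
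+\tilde h_{r_--1,-}-\tilde h^-_{r_+-1,+},
\end{split} \label{2.6}
\end{align}
with $\tilde f_{-1,\pm}=\tilde h_{-1,\pm}=0$. As in \cite{GHMT10}, a \emph{global
solution} is a solution on $\bbZ\times\bbR$ which is $C^1$ (and hence $C^\infty$) in
$t$ and satisfies $\alpha\beta\notin\{0,1\}$ everywhere. We note that the trace of $W$
is independent of $z$, and we abbreviate
\begin{equation}
Q_\pm(z)=\sum_{k=1}^{r_\pm}\tilde c_{r_\pm-k,\pm}z^{\pm k}.
\end{equation}

For a stationary solution with $c_{0,\pm}\neq0$, the determinant of $S$ is independent
of $n$ and has the form
\begin{equation}
-\det S=R_{\ul p}(z)=\frac{c_{0,+}^2}{4}z^{-2p_-}\prod_{m=0}^{2p+1}(z-E_m),\quad
p=p_-+p_+-1,\quad E_m\ne0.
\end{equation}
The following is assumed in the rest of the paper.

\begin{hypothesis} \label{h2.1}
$(i)$ The sequences $\alpha^{(0)},\beta^{(0)}\in\bbC^\bbZ$ solve the $\ul p$th
stationary equation with $c_{0,\pm}\ne0$, and
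$\alpha^{(0)}(n)\beta^{(0)}(n)\notin\{0,1\}$ for all $n$. Moreover, $p\ge1$ and the
$E_m$ are pairwise distinct.\\
$(ii)$ One has $r=\max\{r_-,r_+\}\ge1$, and $\tilde c_{0,\pm}\neq0$ whenever
$r_\pm\ge1$.
\end{hypothesis}

Let $\calK_p$ be the compact Riemann surface of $y^2=\prod_m(z-E_m)$, with sheet
exchange $P\mapsto P^*$, and let $d$ be the distance of a fixed smooth conformal metric
on it. The points over $\infty$ and $0$ are labeled so that $y\sim\mp z^{p+1}$ at
$P_{\infty_\pm}$ and $y(P_{0,\pm})=\pm c_{0,-}/c_{0,+}$. We write divisors as formal
sums of points.

\begin{lemma}[{\cite[Sect.\ 3]{GHMT07}, \cite[Sect.\ 3, Thm.\ C.1]{GHMT10}}]
\label{l2.2}
For a stationary solution as in Hypothesis \ref{h2.1}, set
$\phi=\big((c_{0,+}/2)z^{-p_-}y+G_{\ul p}\big)/F_{\ul p}$, and define
$\Psi=(\psi_1,\psi_2)^\top$ by $\Psi=U\Psi^-$ and $\Psi(P,0)=(1,\phi(P,0))^\top$. Then
\[
\psi_2=\phi\psi_1,\quad S\Psi=-(c_{0,+}/2)z^{-p_-}y\,\Psi,\quad
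\phi(\Pinfp)=\beta,\quad \phi(\Pzp)=1/\alpha.
\]
There are nonspecial positive divisors $\hat\mu(n)$, $\hat\nu(n)$ of degree $p$, not
containing $P_{0,\pm}$ or $P_{\infty_\pm}$, such that
\begin{align}
\begin{split}
(\phi(\cdot,n))&=\hat\nu(n)-\hat\mu(n)+\Pzm-\Pinfm,\\
(\psi_1(\cdot,n))&=\hat\mu(n)-\hat\mu(0)+n(\Pzm-\Pinfp).
\end{split} \label{2.9}
\end{align}
The projections $\mu_1,\dots,\mu_p\in\bbC$ of the points of $\hat\mu$ satisfy
\begin{equation}
\alpha/\alpha^+=(-1)^{p+1}(c_{0,+}/c_{0,-})\mu_1\cdots\mu_p. \label{2.10}
\end{equation}
Finally, with the branch $R_{\ul p}^{1/2}\sim(c_{0,+}/2)z^{p_+}$ at infinity,
\begin{equation}
S=2R_{\ul p}^{1/2}\,\widehat S\quad\text{as Laurent series at }z=\infty. \label{2.11}
\end{equation}
\end{lemma}

Next, let $J=\bbC^p/\Lambda$, $\Lambda=\bbZ^p+\Omega\bbZ^p$, be the Jacobi variety with
its Lebesgue measure. Denote by $\theta$ the Riemann theta function and by
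$\Theta\subset J$ its zero set. Let $A$ be the Abel map based at a branch point and
$\Xi$ the vector of Riemann constants, and put
\begin{gather*}
x(n)=\Xi-A(\Pinfp)+A(\hat\mu(n)),\\
a=A(\Pinfp)-A(\Pzm),\qquad b=A(\Pinfp)-A(\Pzp).
\end{gather*}
We call $x=x(0)$ the \emph{initial divisor}. By \eqref{2.9} and Abel's theorem,
$x(n)=x+na$ and $A(\hat\nu)=A(\hat\mu)-b$. By Riemann's vanishing theorem, the
conditions on $\hat\mu$ and $\hat\nu$ in Lemma \ref{l2.2} amount to
\[
x(n)\notin\Theta_*=\Theta\cup(\Theta+b)\cup(\Theta-b),\quad n\in\bbZ.
\]
The same theorem shows that $\phi(P,n)$ is a multiple of
\[
\frac{\theta(x(n)-b+A(\Pinfp)-A(P))}{\theta(x(n)+A(\Pinfp)-A(P))}
\]
times a factor which does not depend on $x(n)$. Evaluation at $\Pinfp$ and $\Pzp$ gives
(cf.\ \cite[Sect.\ 3]{GHMT07})
\begin{equation}
(\alpha\beta)(n)=\wp(x(n)),\qquad
\wp(x)=C_0\,\frac{\theta(x+b)\theta(x-b)}{\theta(x)^2}, \label{2.12}
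\end{equation}
where $C_0\in\bbC\setminus\{0\}$ depends only on the curve.

We call a global solution \emph{algebro-geometric} if at each time it solves the
stationary equation, with the same curve and constants. Then $x(n,t)$ is defined, and
\eqref{2.10} and \eqref{2.12} hold for every $t$.

\begin{theorem}[{\cite[Thm.\ 4.4, Lemmas 5.5, 6.5, Thms.\ 6.4, 6.6]{GHMT10}}]
\label{t2.3}
There is a vector $v\in\bbC^p$, depending only on the curve and the flow, such that every
algebro-geometric global solution satisfies
\begin{equation}
x(n,t)=x+na+tv. \label{2.13}
\end{equation}
The sets
\begin{align*}
\calM_0&=\{x\in J\,|\,(x+\bbZ a)\cap\Theta_*=\emptyset\},\\
\calM_1&=\{x\in J\,|\,(x+\bbZ a+\bbR v)\cap\Theta_*=\emptyset\}
\end{align*}
have full measure, and $\calM_0$ is the set of initial divisors of stationary solutions.
If $x\in\calM_1$, then \eqref{1.2} has an algebro-geometric global solution.
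\end{theorem}

The vector $v$ consists of periods of a differential of the second kind
\cite[Sect.\ 5]{GHMT10}. If $\bbC^p$ is identified with the dual of the space of
holomorphic differentials $\omega$, the bilinear relations give
\begin{equation}
v(\omega)=d_+\res_{\Pinfp}(Q_+\omega)+d_-\res_{\Pzp}(Q_-\omega), \label{2.14}
\end{equation}
with nonzero numerical constants $d_\pm$ whose values will not matter.

\section{A Uniqueness Class} \label{s3}

In this section we show that a solution of \eqref{1.2} stays algebro-geometric unless it
is large at all distant sites on one side of the lattice. For a global solution and
$\ell\in\bbN$, $T>0$, set
\begin{equation}
M(n,\ell,T)=1+\max_{|j|,|k|\le\ell}\ \max_{|s|,|t|\le T}|\alpha(n+j,s)\beta(n+k,t)|.
\end{equation}

\begin{definition} \label{d3.1}
A global solution of $\AL_{\ul r}(\alpha,\beta)=0$ is called \emph{moderate} if for all
$\ell\in\bbN$ and $T>0$,
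\begin{equation}
\liminf_{n\to+\infty}\frac{M(n,\ell,T)^r}{|n|\log|n|}
=\liminf_{n\to-\infty}\frac{M(n,\ell,T)^r}{|n|\log|n|}=0. \label{3.2}
\end{equation}
\end{definition}

In particular, solutions that are bounded on every strip $\bbZ\times[-T,T]$ are moderate.

We need two preparations. The first one concerns only the initial data. For large $|z|$
we denote by $P$ the point over $z$ which is close to $\Pinfp$.

\begin{lemma} \label{l3.2}
There is a constant $C$ with the following property. For all $N\in\bbZ$ and $s\ge C$ one
can find $\rho\in[s,2s]$ such that
\begin{equation}
\bigg|\log\frac{|\psi_j(P,N)|}{|\psi_j(P^*,N)|}-N\log\rho\bigg|\le C(|N|+\log\rho),
\quad |z|=\rho,\ j=1,2. \label{3.3}
\end{equation}
\end{lemma}

\begin{proof}
Let $\calG(P,P')=\log d(P,P')+O(1)$ be a Green's function of $\calK_p$. For every
meromorphic $f\not\equiv0$, the function
$\log|f|-\sum_{P'}\operatorname{ord}_{P'}(f)\,\calG(\cdot,P')$ is constant. We apply this
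to $\psi_j(\cdot,N)$ and subtract the values at $P$ and $P^*$.

By \eqref{2.9}, the divisor of $\psi_j(\cdot,N)$ consists of $N(\Pzm-\Pinfp)$ and at most
$2p+2$ further points. The first part contributes $N(\log|z|+O(1))$. Choose $\rho$ at
distance at least $1$ from the moduli of the projections of all points of $\hat\mu(0)$,
$\hat\mu(N)$, and $\hat\nu(N)$. Then each further point has distance at least
$c\rho^{-2}$ from $P$ and $P^*$, and so it contributes $O(\log\rho)$.
\end{proof}

Now let $\alpha,\beta$ be any global solution of \eqref{1.2}. Let $W^\circ$ be the
traceless part of $W$, and define $\Phi_n$ by
\begin{equation}
\partial_t\Phi_n(z,t)=W^\circ(z,n,t)\Phi_n(z,t),\quad \Phi_n(z,0)=I.
\end{equation}
Then $\Phi_n$ is holomorphic in $z\in\bbC\setminus\{0\}$, and $\det\Phi_n=1$. Since the
trace of $W$ is independent of $z$, \eqref{2.5} yields
\begin{equation}
\Phi_n(z,t)U(z,n,0)\Phi_{n-1}(z,t)^{-1}=k_n(t)U(z,n,t), \label{3.5}
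\end{equation}
with scalars $k_n(t)\neq0$ independent of $z$. We write
$\sigma_3=\operatorname{diag}(1,-1)$.

\begin{lemma} \label{l3.3}
For fixed $n$ and $t$, one has $\|\Phi_n(z,t)\|\le C\exp(|t\Im Q_+(z)|/2)$ for all large
$|z|$.
\end{lemma}

\begin{proof}
If $r_+=0$, then $W^\circ$ is bounded near $z=\infty$ and the claim is clear. Let
$r_+\ge1$. By construction, $W^\circ=iQ_+\widehat S+O(1)$ as formal series at infinity.
Hence \eqref{2.3} gives $\det W^\circ=Q_+^2/4+O(z^{r_+})$, and the eigenvalues of
$W^\circ$ are $\pm iQ_+/2+O(1)$, locally uniformly in time.

The matrix $z^{-r_+}W^\circ$ is holomorphic at $z=\infty$ and has distinct eigenvalues
there. Thus, for large $|z|$ and on a compact time interval, it is diagonalized by a
matrix $Y$ for which $Y$, $Y^{-1}$, and $Y_t$ are bounded. Then $Y^{-1}\Phi_n$ solves a
linear system with coefficient $(i/2)Q_+\sigma_3+O(1)$, and Gronwall's inequality applies.
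\end{proof}

With $S(z,n)$ the matrix belonging to the initial data, we introduce
\begin{equation}
S(z,n,t)=\Phi_n(z,t)S(z,n)\Phi_n(z,t)^{-1}. \label{3.6}
\end{equation}
A priori this matrix has essential singularities at $z=0$ and $z=\infty$. The next lemma
removes them.

\begin{lemma} \label{l3.4}
Suppose that $\alpha,\beta$ is a moderate solution of \eqref{1.2}. Then, for all $n$ and
$t$, one has $S(z,n,t)=O(z^{p_+})$ as $z\to\infty$ and $S(z,n,t)=O(z^{-p_-})$ as $z\to0$.
\end{lemma}

\begin{proof}
Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, combined with
$z\mapsto1/z$ and $t\mapsto-t$, transforms \eqref{2.5} into the same equations with
$\alpha,\beta$ and the indices $+,-$ interchanged. So it suffices to consider
$z\to\infty$. By translation and time reversal we may take $n=0$ and $t>0$, and by Lemma
\ref{l3.3} we may assume $r_+\ge1$. The rest of the proof is divided into five steps.

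\smallskip\noindent
\textbf{(I)} \emph{Choice of scales.} Put $\ell=p+r+3$ and $M=M(N,\ell,t)$. Let
$N\to\pm\infty$ along a sequence for which $M^r=o(|N|\log|N|)$. Both signs are treated
together. All limits below refer to this sequence, and all constants are independent of $N$.

Let $\eps=\eps_N\to0$ so slowly that $\eps^{-3r_+}M^r=o(|N|\log|N|)$. Apply Lemma
\ref{l3.2} with $s=\eps^{-2}M^{r/r_+}$ and with $s=\eps^{-3}M^{r/r_+}$ to obtain radii
$\rho_1$ and $\rho_2$. Then
\begin{equation}
M\le\eps^2\rho_1,\quad M^r\le\eps^2\rho_1^{r_+},\quad \rho_1=o(\rho_2),\quad
\rho_2^{r_+}=o(|N|\log\rho_2). \label{3.7}
\end{equation}
The last relation is trivial if $\rho_2^{r_+}\le|N|^{1/2}$. Otherwise
$\log|N|\le C\log\rho_2$, and it follows from $\rho_2^{r_+}=o(|N|\log|N|)$.

\smallskip\noindent
\textbf{(II)} \emph{The matrices at the site $N$.} Let $m$ be the maximum of
$|\beta(N+j,s)|$ over $|j|\le\ell$ and $|s|\le t$, and let
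$D=\operatorname{diag}(1,\eps/m)$. By \eqref{2.2}, conjugating $W^\circ$ or $S$ by $D$
amounts to replacing $\alpha$ and $\beta$ by $m\alpha/\eps$ and $\eps\beta/m$. At the
sites and times in question, these are bounded by $M/\eps$ and $\eps$, respectively. After
this replacement,
\[
|\hat f_{k,\pm}|\le CM^{k+1}/\eps,\quad |\hat g_{k,\pm}|\le CM^k,\quad
|\hat h_{k,\pm}|\le C\eps M^k,\quad k<\ell,
\]
at the site $N$. Since $S$ is a Laurent polynomial, only the terms with $k\le p+1$ in
\eqref{2.11} are needed to compute it. Using \eqref{3.7} we find, for $|z|\ge\rho_1$ and
$0\le s\le t$,
\begin{align}
DW^\circ(z,N,s)D^{-1}&=(i/2)Q_+(z)\sigma_3+O(\eps|z|^{r_+}), \label{3.8}\\
DS(z,N)D^{-1}&=(c_{0,+}/2)z^{p_+}\big(\sigma_3+O(\eps)\big). \label{3.9}
\end{align}
Hence there is a matrix $Y_N=(u_N^+,u_N^-)=I+O(\eps)$, holomorphic for
$\rho_1\le|z|\le\infty$, whose columns are eigenvectors of \eqref{3.9} for the eigenvalues
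$R_{\ul p}^{1/2}$ and $-R_{\ul p}^{1/2}$. By Lemma \ref{l2.2}, a corresponding matrix of
eigenvectors for $S(z,0)$ is
\[
Y_0=(u_0^+,u_0^-)=\begin{pmatrix}1&1/\phi(P^*,0)\\ \phi(P,0)&1\end{pmatrix},
\qquad Y_0(\infty)=\begin{pmatrix}1&0\\ \beta^{(0)}(0)&1\end{pmatrix}.
\]

\smallskip\noindent
\textbf{(III)} \emph{The maximum principle.} Let $\calU_N(z,t)$ be the transfer matrix from
$0$ to $N$ at time $t$. It equals $U(N)\cdots U(1)$ if $N>0$, and
$(U(0)\cdots U(N+1))^{-1}$ if $N<0$. At time $0$ it intertwines $S(z,0)$ and $S(z,N)$, so
\begin{equation}
D\,\calU_N(z,0)Y_0(z)=Y_N(z)\operatorname{diag}(\chi_+(z),\chi_-(z)), \label{3.10}
\end{equation}
where $\chi_+$ and $\chi_-$ are holomorphic and zero-free for $\rho_1\le|z|<\infty$. One has
$D\Psi(P,N)=\chi_+u_N^+$ and $D\Psi(P^*,N)=\phi(P^*,0)\chi_-u_N^-$. Since \eqref{3.3} holds
for both components, it also holds for the ratio of the norms of these two vectors. Thus,
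with $\pm$ the sign of $N$ and $|N|$ large,
\begin{equation}
|\chi_\mp(z)/\chi_\pm(z)|\le|z|^{-|N|/2},\quad |z|\in\{\rho_1,\rho_2\}. \label{3.11}
\end{equation}

If $N>0$, then $\calU_N(\cdot,t)$ is a polynomial of degree $N$ with leading coefficient
$\left(\begin{smallmatrix}1&0\\ \beta(N,t)&0\end{smallmatrix}\right)$, and $\chi_+$ has a
pole of exact order $N$ at infinity. If $N<0$, then $\calU_N(\cdot,t)$ is holomorphic at
infinity, where it maps $(0,1)^\top$ to a nonzero multiple of itself. Therefore
$\chi_-(\infty)\ne0$. In both cases \eqref{3.5} shows that
\[
Z(z)=\chi_\pm(z)^{-1}D\Phi_N(z,t)\,\calU_N(z,0)\Phi_0(z,t)^{-1},
\]
being a constant multiple of $\chi_\pm^{-1}D\,\calU_N(\cdot,t)$, is holomorphic for
$\rho_1\le|z|\le\infty$. This is the only place where the sites between $0$ and $N$ enter at
positive times, and their size plays no role.

Put $\ti\Phi_N=D\Phi_ND^{-1}$. By \eqref{3.10},
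\[
Z=\chi_\pm^{-1}\,\ti\Phi_NY_N\operatorname{diag}(\chi_+,\chi_-)(\Phi_0Y_0)^{-1}.
\]
This is a sum of two matrices of rank one, whose norms are
\[
\frac{|\ti\Phi_Nu_N^\pm|\,|\Phi_0u_0^\mp|}{|\det Y_0|}\quad\text{and}\quad
\bigg|\frac{\chi_\mp}{\chi_\pm}\bigg|\,
\frac{|\ti\Phi_Nu_N^\mp|\,|\Phi_0u_0^\pm|}{|\det Y_0|}.
\]
By \eqref{3.8} and Lemma \ref{l3.3}, both $\ti\Phi_N$ and $\Phi_0$ are bounded by
$\exp(C|z|^{r_+})$. Hence $\|Z\|\le\exp(C\rho_1^{r_+})$ on $|z|=\rho_1$, and by the maximum
principle also on $|z|=\rho_2$. On the latter circle the second summand tends to zero by
\eqref{3.11} and \eqref{3.7}. We conclude that
\begin{equation}
|\ti\Phi_Nu_N^\pm|\,|\Phi_0u_0^\mp|\le\exp\big(o(\rho_2^{r_+})\big),\quad |z|=\rho_2.
\label{3.12}
\end{equation}

\smallskip\noindent
\textbf{(IV)} \emph{A lower bound at the site $N$.} Let $|z|=\rho_2$,
$\sigma=\Re(iQ_+(z)/2)$, and $\xi(s)=\ti\Phi_N(z,s)u_N^\pm$. Let $\eta=C\eps\rho_2^{r_+}$ be a
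bound for the error term in \eqref{3.8}. If $\pm\sigma\le\eta$, then
\[
(\log|\xi|)'\ge-|\sigma|-\eta\ge\pm\sigma-3\eta.
\]
If $\pm\sigma>\eta$, then $q=\pm(|\xi_1|^2-|\xi_2|^2)$ satisfies $q(0)\ge1/2$ and
\[
q'\ge2(\pm\sigma-\eta)|\xi|^2\ge2(\pm\sigma-\eta)q.
\]
In either case $|\xi(t)|\ge\frac12\exp(\pm t\sigma-3t\eta)$. Together with \eqref{3.12} this
shows that
\[
w_\pm(z)=e^{\pm itQ_+(z)/2}\,\Phi_0(z,t)u_0^\mp(z)
\]
is bounded by $\exp(o(|z|^{r_+}))$ on a sequence of circles whose radii tend to infinity.

\smallskip\noindent
\textbf{(V)} \emph{Conclusion.} The function $w_\pm$ does not depend on $N$, and it is
holomorphic for large finite $z$. Fix a large $L$. By Lemma \ref{l3.3}, $|w_\pm|\le C$ on the
boundary of the set $\{|Q_+|>L,\ \Im Q_+\neq0\}$. Each component of this set is mapped
conformally by $\zeta=Q_+(z)$ onto a half-plane with a half-disc removed.

Extend $\log^+(|w_\pm|/C)$ by zero to the half-disc. The result is a subharmonic function of
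$\zeta$ in the half-plane with zero boundary values. By step (IV) and the maximum principle, it
is $o(|\zeta|)$ on a sequence of semicircles tending to infinity. By the
Phragm\'en--Lindel\"of theorem it vanishes. Thus $w_+$ and $w_-$ are bounded near infinity.

The matrix $\ti Y=(w_-,w_+)=\Phi_0Y_0e^{-itQ_+\sigma_3/2}$ is therefore bounded, and
$\det\ti Y=\det Y_0\to1$. Hence
$S(z,0,t)=R_{\ul p}^{1/2}\,\ti Y\sigma_3\ti Y^{-1}=O(z^{p_+})$.
\end{proof}

This leads to the main result of the section.

\begin{theorem} \label{t3.5}
Assume Hypothesis \ref{h2.1}. Then every moderate solution of \eqref{1.2} is
algebro-geometric, and there is at most one moderate solution.
\end{theorem}

\begin{proof}
By Lemma \ref{l3.4}, the traceless matrix \eqref{3.6} is a Laurent polynomial containing only
the powers $z^{-p_-},\dots,z^{p_+}$. Its determinant is $-R_{\ul p}$, and by \eqref{3.5} it
satisfies $SU=US^-$ at every time. For its entries this means
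\begin{align*}
z(G^--G)+z\beta F+\alpha H^-&=0, & z\beta F^-+\alpha H-G+G^-&=0,\\
-F+zF^-+\alpha(G+G^-)&=0, & z\beta(G+G^-)-zH+H^-&=0.
\end{align*}
Thus $F$ contains no power $z^{p_+}$ and $H$ contains no power $z^{-p_-}$. The extreme
coefficients of $G$ then have squares $c_{0,\pm}^2/4$, and by continuity in $t$ they equal
$c_{0,\pm}/2$.

Comparing coefficients downward from the highest power, and upward from the lowest one, gives
the linear recursions for $f_{k,\pm}$, $g_{k,\pm}$, $h_{k,\pm}$. So $\alpha,\beta$ solve the
$\ul p$th stationary equation at time $t$. The summation constants are determined by
$c_{0,\pm}$ and the curve \cite[Thm.\ C.1]{GHMT10}, and hence are independent of $t$.

If $\alpha,\beta$ and $\alpha',\beta'$ are two moderate solutions, then \eqref{2.13},
\eqref{2.10}, and \eqref{2.12} show that $\alpha'=k(t)\alpha$ and $\beta'=\beta/k(t)$ for a
$C^1$-function $k$ with $k(0)=1$. Inserting this into \eqref{2.6} and using \eqref{2.2} gives
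$k_t=0$.
\end{proof}

Some growth restriction is indispensable. As in Tychonoff's example for the heat equation
\cite{Tych}, this is seen by solving the equation in the spatial direction.

\begin{lemma} \label{l3.6}
For every global solution of \eqref{1.1} there are infinitely many other global solutions which
agree with it for all $n\in\bbZ$ and $t\notin(1,2)$.
\end{lemma}

\begin{proof}
With $u_n=(\alpha(n,\cdot),\beta(n,\cdot))$, the system \eqref{1.1} reads
\[
u_{n+1}+u_{n-1}=\Gamma(u_n),\qquad
\Gamma(\alpha,\beta)=(1-\alpha\beta)^{-1}(2\alpha-i\alpha_t,\,2\beta+i\beta_t).
\]
Let $X_n$ be the set of smooth maps $\bbR\to\bbC^2$ which agree with the given $u_n$ outside
$(1,2)$. With the $C^\infty$-topology it is an affine Fr\'echet space. Let
$X_n^\circ\subset X_n$ be the open subset of maps avoiding the complex curve
$\mathcal C=\{\alpha\beta\in\{0,1\}\}$.

This subset is dense. Indeed, let $u\in X_n$, and let $\chi\ge0$ be smooth and positive exactly
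on $(1,2)$. Then $u+\chi e\in X_n^\circ$ unless $e\in\bbC^2$ lies in the image of
$(1,2)\times\mathcal C$ under $(t,\zeta)\mapsto(\zeta-u(t))/\chi(t)$, which is a null set.

The map $(u_{n-1},u_n)\mapsto(u_n,\Gamma(u_n)-u_{n-1})$ is a homeomorphism of
$X_{n-1}\times X_n^\circ$ onto $X_n^\circ\times X_{n+1}$. Hence, for each $k$, the pairs
$(u_0,u_1)$ which can be continued $k$ steps in both directions form an open dense subset of
$X_0\times X_1$. By Baire's theorem, a dense set of pairs can be continued to all of $\bbZ$.
\end{proof}

\section{Linear Flows Near the Theta Divisor} \label{s4}

By \eqref{2.12} and \eqref{2.13}, $\alpha\beta$ is large when the orbit $x+tv$ passes close to a
generic point of $\Theta$. We now determine how close it gets. Let $\bbT$ be the closure of
$\bbR v$ in $J$, and let $\pi\colon J\to J/\bbT$ be the projection. Throughout this section we
assume that the flow is \emph{nonperiodic}, that is,
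\begin{equation}
v\neq0\quad\text{and}\quad\bbR v\cap\Lambda=\{0\}. \label{4.1}
\end{equation}
Then $\bbT$ is a real subtorus of dimension at least two.

Choose complex linear coordinates $(w,\tau)\in\bbC^{p-1}\times\bbC$ in which $v=(0,1)$. For
$\lambda=(w,t+is)$ write
\[
\lambda_\parallel=t\in\bbR,\qquad\lambda_\perp=(w,s)\in E=\bbC^{p-1}\times\bbR.
\]
Fix a vector tangent to $\bbT$ and not in $\bbR v$, and let $e_0\ne0$ be its $E$-component. Let
$\rho_0>0$, $T_k\to\infty$, and $e_1,e_2\in E$ be as in Lemma \ref{lB.1}. We write
$e_j=(e_j',e_j'')\in\bbC^{p-1}\times\bbR$.

Near a point where $\partial_v\theta\neq0$, the divisor $\Theta$ is a graph $\tau=h(w)$ with $h$
holomorphic. Put $\varphi=\Im h$. We call such a point $y\in\Theta$ \emph{regular} if, at this
point,
\begin{equation}
\theta(y+b)\theta(y-b)\ne0,\qquad\det h''\neq0,\qquad
e_j''\neq\nabla\varphi\cdot e_j',\quad j=0,1,2. \label{4.2}
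\end{equation}
Here $h''$ is the complex Hessian and $\nabla$ the real gradient. For $p=1$ the variable $w$ and
the condition on $h''$ are absent, and a ball in $\bbC^{p-1}$ is read as a point of measure one.

\begin{lemma} \label{l4.1}
The regular points form a nonempty open subset $\Theta^\circ$ of $\Theta$. The restriction of
$\pi$ to $\Theta^\circ$ is a submersion, and $\pi(\Theta)\setminus\pi(\Theta^\circ)$ is a null set.
\end{lemma}

\begin{proof}
The divisor $\Theta$ is irreducible and defines a principal polarization. Since $b\ne0$ in $J$, it
differs from $\Theta\pm b$. So the first condition in \eqref{4.2} holds off a proper analytic
subset. If $p=1$, then $\Theta$ is a single regular point and $\bbT=J$, and we are done.

Let $p\ge2$. The Gauss map of $\Theta$ is dominant \cite[Sect.\ 4.4]{BL}. In particular,
$\partial_v\theta\not\equiv0$ on $\Theta$. In our coordinates the Gauss map is
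$w\mapsto[h'(w):-1]$, and so $\det h''\neq0$ off a proper analytic subset. Where $\det h''\neq0$,
the real Hessian of $\varphi$ is nondegenerate as well. Hence the real-analytic function
$e_j''-\nabla\varphi\cdot e_j'$ is nonconstant if $e_j'\ne0$, and it is a nonzero constant otherwise.
Thus $\Theta\setminus\Theta^\circ$ has zero $(2p-2)$-dimensional measure.

At a regular point, the tangent space of $\Theta$ and $\bbR v$ span a real hyperplane. By the
condition on $e_0$, this hyperplane does not contain the tangent space of $\bbT$. So
$\pi|_{\Theta^\circ}$ is a submersion.

Finally, $\Theta$ is the image of a holomorphic map $\iota\colon\calK_p^{\,p-1}\to J$ which is an
immersion off a proper analytic subset. Hence $\iota^{-1}(\Theta\setminus\Theta^\circ)$ is null.
Suppose that $X'=\pi(\Theta)\setminus\pi(\Theta^\circ)$ had positive measure. By Sard's theorem,
$\pi\circ\iota$ would be a submersion on some open set whose image meets $X'$ in positive measure.
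Then $(\pi\circ\iota)^{-1}(X')$ would have positive measure, although it lies in
$\iota^{-1}(\Theta\setminus\Theta^\circ)$.
\end{proof}

Given a regular point $(w_0,h(w_0))$ and an open ball $B$ centered at $w_0$, we introduce
\[
\Sigma=\{(w,h(w))\,|\,w\in B\}\subset\Theta,\qquad
H_\delta=\{(w,s)\in E\,|\,w\in B,\ |s-\varphi(w)|\le\delta\}.
\]
Curvature enters through the following overlap bound. Its use in a second moment estimate follows
a pattern familiar from C\'ordoba's work \cite{Cord}.

\begin{lemma} \label{l4.2}
If $B$ is small enough, then $\overline\Sigma\subset\Theta^\circ$, and there are $\eta,C>0$ such
that the following holds for all small $\delta>0$ and all $\xi\in E\setminus\{0\}$.\\
$(i)$ $\vol(H_\delta\cap(H_\delta+\xi))\le C\delta^2/|\xi|$.\\
$(ii)$ The intersection is empty if $|\xi|>\rho_0$. It is also empty if $|\xi|\ge C\delta$ and
$\dist(\xi,\bbR e_j)<\eta|\xi|$ for $j=1$ or $j=2$.
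\end{lemma}

\begin{proof}
Let $\xi=(\xi',\xi'')$. If $(w,s)$ lies in the intersection, then
\begin{equation}
w\in B\cap(B+\xi'),\qquad|\varphi(w)-\varphi(w-\xi')-\xi''|\le2\delta. \label{4.3}
\end{equation}
It follows that $|\xi''-\nabla\varphi(w_0)\cdot\xi'|\le2\delta+\eps_B|\xi|$, where $\eps_B\to0$ as
$B$ shrinks. By \eqref{4.2}, the left-hand side is at least $c|\xi|$ in narrow cones about
$\bbR e_1$ and $\bbR e_2$. Since the diameter of $H_\delta$ is small, this proves $(ii)$.

Item $(i)$ is trivial for $|\xi|\le4\delta$. Otherwise \eqref{4.3} forces $|\xi'|\ge c|\xi|$. The
gradient of $w\mapsto\varphi(w)-\varphi(w-\xi')$ equals $\varphi''(w_0)\xi'+O(\eps_B|\xi'|)$, and
$\varphi''(w_0)$ is invertible. So on the convex set $B\cap(B+\xi')$, this function has derivative
at least $c|\xi|$ in a fixed direction. Hence the set of $w$ satisfying \eqref{4.3} has measure at
most $C\delta/|\xi|$, and $(i)$ follows.
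\end{proof}

A set $\Sigma$ as in Lemma \ref{l4.2} will be called a \emph{patch}. By Lemma \ref{l4.1},
$\Sigma+\bbT$ is open, and countably many such sets cover $\Theta+\bbT$ up to a null set. The
numerator in \eqref{2.12} does not vanish on $\overline\Sigma$, and therefore
\begin{equation}
|\wp(y+\tau v)|\ge c|\tau|^{-2},\quad y\in\Sigma,\ \tau\in\bbC,\ 0<|\tau|\le c. \label{4.4}
\end{equation}
For $x\in J$ we define, with $\inf\emptyset=\infty$,
\begin{equation}
L_\Sigma(x)=\lim_{T\to\infty}\inf\big\{\Re\tau\,|\Im\tau|\ \big|\ \tau\in\bbC,\
\Re\tau>T,\ x+\tau v\in\Sigma\big\}.
\end{equation}
This is a Borel function, and it is invariant under $x\mapsto x+tv$, $t\in\bbR$.

\begin{theorem} \label{t4.3}
Assume \eqref{4.1} and let $\Sigma$ be a patch. Then $L_\Sigma(x)=0$ for almost every
$x\in\Sigma+\bbT$.
\end{theorem}

\begin{proof}
Suppose that $X=\{x\in\Sigma+\bbT\,|\,L_\Sigma(x)>3\eps\}$ has positive measure for some
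$\eps\in(0,1)$. The set $X$ is invariant under a dense subgroup of $\bbT$, and translations act
continuously on $L^1(J)$. So up to a null set, $X=\pi^{-1}(X')$ for a Borel set
$X'\subseteq\pi(\Sigma)$ of positive measure.

For large $k$ put $T=T_k$, $\delta=\eps/T$, and
\[
Z_k=\{\zeta\in\bbC^p\,|\,-2T\le\zeta_\parallel\le-T,\ \zeta_\perp\in H_\delta\},
\qquad f_k(x)=\#\big((x+\Lambda)\cap Z_k\big).
\]
If $f_k(x)>0$, then $x+\tau v\in\Sigma$ for some $\tau$ with $T/2\le\Re\tau\le3T$ and
$|\Im\tau|\le\delta$. Consequently,
\begin{equation}
\text{for each $x\in X$, one has $f_k(x)=0$ for all large $k$.} \label{4.6}
\end{equation}

Since $\pi(tv)=0$ for real $t$, the first moment is
\[
\int_Xf_k=T\int_{-\delta}^\delta m(s)\,ds,\qquad
m(s)=\vol\{w\in B\,|\,\pi(w,h(w)+is)\in X'\}.
\]
As $\pi|_\Sigma$ is a submersion, the image of Lebesgue measure on $B$ under $w\mapsto\pi(w,h(w))$
has an integrable density, which is positive almost everywhere on $\pi(\Sigma)$. Hence $m$ is
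continuous and $m(0)>0$. Thus $\int_Xf_k\ge c\eps$ for large $k$.

For the second moment, unfolding gives
\[
\int_Jf_k^2=\sum_{\lambda\in\Lambda}\vol(Z_k\cap(Z_k+\lambda))
\le T\sum_{\lambda\in\Lambda,\ |\lambda_\parallel|\le T}
\vol\big(H_\delta\cap(H_\delta+\lambda_\perp)\big).
\]
By \eqref{B.1}, there are at most $1+CT\delta$ terms with $|\lambda_\perp|\le C\delta$, and each is
at most $C\delta$. By Lemma \ref{l4.2}\,$(ii)$, every other nonzero term belongs to a vector
$\lambda$ occurring in \eqref{B.2}. By Lemma \ref{l4.2}\,$(i)$ and \eqref{B.2}, these terms add up
to at most $C\delta^2T$. Altogether,
\[
\int_Jf_k^2\le C(T\delta+T^2\delta^2)\le C\eps.
\]
The Cauchy--Schwarz inequality now gives $\vol(X\cap\{f_k>0\})\ge c\eps$ for all large $k$. Since
$J$ has finite measure, this contradicts \eqref{4.6}.
\end{proof}

\section{Solvability and Growth in the Algebro-Geometric\\ Initial Value Problem} \label{s5}

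We can now prove our principal results. We write $\calH^s$ for Hausdorff measure and $\dim$ for
Hausdorff dimension in $J$, so that $\dim J=2p$.

\begin{theorem} \label{t5.1}
Assume Hypothesis \ref{h2.1}, and let $x\in\calM_0$ be the initial divisor. Then \eqref{1.2} has a
moderate global solution if and only if $x\in\calM_1$. This solution is unique and
algebro-geometric. If $v\ne0$, then
\begin{equation}
\dim(\calM_0\setminus\calM_1)=2p-1.
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness and the necessity of $x\in\calM_1$ follow from Theorem \ref{t3.5} and \eqref{2.13}.

Conversely, let $x\in\calM_1$. We must check that the solution in Theorem \ref{t2.3} is moderate. By
\eqref{2.10} and \eqref{2.12}, $\alpha^+/\alpha$ and $\alpha\beta$ are continuous nonvanishing
functions of $x(n,t)$ as long as $x(n,t)$ and $x(n+1,t)$ avoid $\Theta_*$. By \eqref{2.6} and
\eqref{2.2}, $\alpha_t/\alpha$ is a Laurent polynomial in finitely many shifts of these two
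quantities. Therefore $M(n,\ell,T)$ is a function of $x+na$ which is continuous near the point $x$.

Since $J$ is a compact group, $na\to0$ along suitable sequences $n\to+\infty$ and $n\to-\infty$.
Along these sequences $M(n,\ell,T)$ stays bounded, and \eqref{3.2} follows.

The set $J\setminus\calM_1=\Theta_*+\bbZ a+\bbR v$ is a countable union of smooth images of
$\calK_p^{\,p-1}\times\bbR$, so its dimension is at most $2p-1$. Likewise,
$\dim(J\setminus\calM_0)\le2p-2$. If $v\neq0$, then $\partial_v\theta\ne0$ at some point of $\Theta$,
as in the proof of Lemma \ref{l4.1}. Hence $\Theta+\bbR v$ contains a piece of a real hypersurface.
\end{proof}

From now on, $\alpha,\beta$ denotes the moderate solution with initial divisor $x\in\calM_1$. Thus
$(\alpha\beta)(n,t)=\wp(x+na+tv)$. We abbreviate $\langle s\rangle=2+|s|$, and $\bbT$ again denotes
the closure of $\bbR v$ in $J$.

\begin{theorem} \label{t5.2}
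Fix any curve and any flow as in Hypothesis \ref{h2.1}. Then almost every $x\in\calM_1$ has the
following properties.\\
$(i)$ For every $\eps>0$ there is a constant $C$ such that
\begin{equation}
|(\alpha\beta)(n,t)|\le C\langle n\rangle^2\langle t\rangle^2
\big(\log\langle n\rangle\log\langle t\rangle\big)^{2+\eps},\quad
(n,t)\in\bbZ\times\bbR. \label{5.2}
\end{equation}
$(ii)$ Let $n\in\bbZ$. If $x+na\notin\Theta+\bbT$, then $(\alpha\beta)(n,\cdot)$ is quasi-periodic.
Otherwise,
\begin{equation}
\limsup_{t\to+\infty}t^{-2}|(\alpha\beta)(n,t)|
=\limsup_{t\to-\infty}t^{-2}|(\alpha\beta)(n,t)|=\infty. \label{5.3}
\end{equation}
\end{theorem}

\begin{proof}
$(i)$ In the notation of Appendix \ref{sA}, one has $|\wp|\le C\|\theta\|^{-2}$ and
$\vol(\calN_\delta)\le C\delta$. The numbers
\[
\delta_{n,k}=\big(\langle n\rangle\langle k\rangle\big)^{-1}
\big(\log\langle n\rangle\log\langle k\rangle\big)^{-1-\eps/2},\quad (n,k)\in\bbZ^2,
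\]
are summable. By the Borel--Cantelli lemma, for almost every $x$ one has
$x+na+kv\in\calN_{\delta_{n,k}}$ for only finitely many $(n,k)$. This gives \eqref{5.2} outside
finitely many sets $\{n\}\times[k,k+1]$, and on these $\alpha\beta$ is bounded. It suffices to let
$\eps$ run through a sequence tending to zero.

$(ii)$ In the first case, $\wp$ is continuous on the torus $x+na+\bbT$, which proves
quasi-periodicity. If \eqref{4.1} fails, this torus is the orbit itself, so the first case holds for
all $x\in\calM_1$.

Now assume \eqref{4.1}. By Lemma \ref{l4.1} and Theorem \ref{t4.3}, for almost every $x$ with
$x+na\in\Theta+\bbT$ there are a patch $\Sigma$ and numbers $\tau_j=t_j+is_j$ such that
\[
x+na+\tau_jv\in\Sigma,\quad t_j\to+\infty,\quad t_js_j\to0.
\]
By \eqref{4.4}, $t_j^{-2}|(\alpha\beta)(n,t_j)|\ge c(t_js_j)^{-2}\to\infty$. Replacing $v$ by $-v$
settles $t\to-\infty$.
\end{proof}

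Next we measure the sets on which the growth is faster. Fix $n\in\bbZ$ and define the growth exponent
\[
\kappa(x)=\limsup_{t\to+\infty}\frac{\log|(\alpha\beta)(n,t)|}{\log t},\quad x\in\calM_1.
\]
We will use two results from geometric measure theory.

The first is the mass transference principle of Beresnevich and Velani \cite{BV}. Let $I$ be an
interval, $s_j\in I$, $\rho_j\to0$, and $0<\gamma<1$. Suppose that almost every $s\in I$ satisfies
$|s-s_j|<\rho_j^\gamma$ for infinitely many $j$. Then the set of $s\in I$ with $|s-s_j|<\rho_j$ for
infinitely many $j$ has infinite $\calH^\gamma$-measure.

The second is a consequence of the slicing inequality \cite[Thm.\ 7.7]{Mat}. Suppose a set in
$\bbR^{m+1}$ meets each line of a parallel family of positive measure in a set of infinite
$\calH^\gamma$-measure. Then it has infinite $\calH^{m+\gamma}$-measure.

\begin{theorem} \label{t5.3}
Fix any curve and any flow as in Hypothesis \ref{h2.1}, and assume \eqref{4.1}. Then
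\begin{equation}
\dim\{x\in\calM_1\,|\,\kappa(x)=\kappa\}=2p-1+\frac2\kappa,\quad 2\le\kappa\le\infty.
\end{equation}
\end{theorem}

\begin{proof}
We may take $n=0$. For $\kappa=2$ the set has positive measure, by Theorem \ref{t5.2} and because
$\Theta+\bbT$ has interior points. So let $\kappa>2$.

If $\kappa(x)>\kappa'>2$, then $x+kv\in\calN_{\delta_k}$, $\delta_k=k^{-\kappa'/2}$, for infinitely
many $k\in\bbN$. By Lemma \ref{lA.1}, the set of such $x$ is $\calH^s$-null as soon as
$\sum_k\delta_k^{s+1-2p}<\infty$. Thus
\begin{equation}
\dim\{x\in\calM_1\,|\,\kappa(x)>\kappa'\}\le2p-1+2/\kappa'. \label{5.5}
\end{equation}
Letting $\kappa'\uparrow\kappa$ gives the upper bound. For finite $\kappa$, letting
$\kappa'\downarrow\kappa$ shows that $\{\kappa(x)>\kappa\}$ is $\calH^{2p-1+2/\kappa}$-null.

For the lower bound, fix a patch $\Sigma$ and consider the parallel lines $\{x+isv\,|\,s\in\bbR\}$,
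$x\in\bbC^{p-1}\times\bbR$. For almost all of them, none of the entire functions
\[
\tau\mapsto\theta(x+ka+jb+\tau v),\quad k\in\bbZ,\ j\in\{0,\pm1\},
\]
vanishes identically. Such a line contains only countably many points outside $\calM_1$. By Theorem
\ref{t4.3} and Fubini's theorem, there is a family of such lines, of positive measure, each of which
carries a bounded open interval $I$ with $L_\Sigma(x+isv)=0$ for almost every $s\in I$.

Fix one of these lines. Let $t_j+is_j$ enumerate the solutions $\tau$ of $x+\tau v\in\Sigma$ with
$\Re\tau\ge1$ and $\Im\tau\in I$. They are zeros of an entire function, so $t_j\to\infty$. Almost every
$s\in I$ satisfies $|s-s_j|<1/t_j$ for infinitely many $j$.

Let $\kappa<\infty$. By mass transference, the set of $s\in I$ with $|s-s_j|<t_j^{-\kappa/2}$ for
infinitely many $j$ has infinite $\calH^{2/\kappa}$-measure. By \eqref{4.4}, $\kappa(x+isv)\ge\kappa$
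for all but countably many of these $s$. By slicing, $\{\kappa(x)\ge\kappa\}$ has infinite
$\calH^{2p-1+2/\kappa}$-measure. Removing the null set $\{\kappa(x)>\kappa\}$ gives the lower bound.

Finally, let $\kappa=\infty$. Every tail of the sequence $s_j$ is dense in $I$. So the set of $s$ with
$|s-s_j|<e^{-t_j}$ for infinitely many $j$ is a dense $G_\delta$ in $I$, and hence uncountable. Thus
$\{\kappa(x)=\infty\}$ meets every line of our family, and its dimension is at least $2p-1$.
\end{proof}

It remains to see which alternative in Theorem \ref{t5.2}\,$(ii)$ is typical as the curve varies.

\begin{theorem} \label{t5.4}
Fix $p\ge1$ and a flow as in Hypothesis \ref{h2.1}\,$(ii)$. For almost every
$(E_0,\dots,E_{2p+1})\in\bbC^{2p+2}$, and either labeling of $P_{0,\pm}$, one has $\bbT=J$. For these
curves, $(\alpha\beta)(n,\cdot)$ is unbounded for every $x\in\calM_1$ and every $n$, and \eqref{1.3} holds
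for almost every $x$ and every $n$.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the connected manifold of all $(E_0,\dots,E_{2p+1},y_0)$ with distinct nonzero $E_m$
and $y_0^2=\prod_mE_m$, where $\Pzp=(0,y_0)$. We regard $v$ as an element of
$\Lambda\otimes\bbR=H_1(\calK_p,\bbR)$. By \eqref{2.14}, it defines a real-analytic map from the universal
cover of $\mathcal P$ to the homology of a reference curve. The real span $V$ of its values is invariant
under monodromy.

We first show that $V\ne0$. Under $E_m\mapsto\lambda E_m$, $y_0\mapsto\lambda^{p+1}y_0$, the residues of
$z^kz^{j-1}dz/y$ at $\Pinfp$ and $\Pzp$ are multiplied by $\lambda^{k+j-p-1}$. So if $v$ vanished
identically, the contribution of each monomial of $Q_+$ and $Q_-$ to \eqref{2.14} would vanish identically.

If $r_+\ge1$, take the monomial $z^{r_+}$ and $j=p$. Up to sign, the residue is the coefficient of
$\zeta^{r_+-1}$ in $\prod_m(1-E_m\zeta)^{-1/2}$. If $r_+=0$, take $z^{-r_-}$ and $j=1$. The residue is
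$1/y_0$ times the coefficient of $z^{r_--1}$ in $\prod_m(1-z/E_m)^{-1/2}$. Both coefficients are positive
when all $E_m$ are positive. Hence $V\neq0$.

Next, join $E_0,\dots,E_{2p+1}$ by a simple arc avoiding $0$, and let $\gamma_m$ be the cycle over the
subarc from $E_m$ to $E_{m+1}$. These cycles span the homology, and their intersection numbers satisfy
$\gamma_m\circ\gamma_{m+1}=\pm1$. By the Picard--Lefschetz formula, a full twist of $E_m$ and $E_{m+1}$
along this subarc acts as $u\mapsto u\pm2(u\circ\gamma_m)\gamma_m$. Since the intersection form is
nondegenerate, $V$ contains some $\gamma_m$, and then all of them. So $V=H_1(\calK_p,\bbR)$.

Consequently, for every nonzero integral cohomology class $\xi$, the real-analytic function $\xi(v)$ is not
identically zero. Outside the countable union of the zero sets of these functions, Kronecker's theorem gives
$\bbT=J$. Then every orbit is dense, while $\wp$ is unbounded near a generic point of $\Theta$. The last
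assertion follows from Theorem \ref{t5.2}, since $\Theta+\bbT=J$.
\end{proof}

\begin{remark}
We do not know whether the threshold $|n|\log|n|$ in \eqref{3.2} is optimal, and we have proved
nonuniqueness without growth restriction only for the system \eqref{1.1}. In \eqref{5.2}, sharpness is
claimed only for the power of $t$.
\end{remark}

\appendix

\section{Sublevel Sets of the Theta Function} \label{sA}

The function
\[
\|\theta\|(x)=|\theta(x)|\exp\big(-\pi\,\Im x\cdot(\Im\Omega)^{-1}\Im x\big)
\]
is well-defined and Lipschitz on $J$. We need a bound for its sublevel sets which is not affected by the
singularities of $\Theta$. With $\delta^{2-\eps}$ in place of $\delta^2$, the first assertion below follows
from Koll\'ar's theorem that $(J,\Theta)$ is log canonical \cite[Ch.\ 17]{Kol}. For hyperelliptic curves
there is a direct proof without this loss.

\begin{lemma} \label{lA.1}
For $0<\delta\le1$ one has $\vol\{\|\theta\|\le\delta\}\le C\delta^2$. Moreover, the set
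\[
\calN_\delta=\Big\{x\in J\,\Big|\,\min_{0\le t\le1}\|\theta\|(x+tv)\le\delta\Big\}
\]
can be covered by $C\delta^{1-2p}$ balls of radius $C\delta$. In particular, $\vol(\calN_\delta)\le C\delta$.
\end{lemma}

\begin{proof}
Write $P=\Pinfp$ and consider the surjective map
\[
\iota\colon\calK_p^{\,p}\to J,\quad\iota(P_1,\dots,P_p)=\Xi-A(P)+\sum_{j=1}^pA(P_j).
\]
By Riemann's vanishing theorem and the description of special divisors on hyperelliptic curves,
$\theta\circ\iota$ vanishes exactly on the smooth hypersurfaces $P_j=P$ and $P_j=P_k^*$, $j\ne k$. It does so
to first order. Indeed, for generic $P_2,\dots,P_p$ it has exactly $p$ zeros in $P_1$, counted with
multiplicity, and these are the distinct points $P,P_2^*,\dots,P_p^*$. By compactness,
\[
\|\theta\|\circ\iota\asymp F:=\prod_jd(P_j,P)\prod_{j<k}d(P_j,P_k^*).
\]

The complex Jacobian determinant of $\iota$ vanishes where $P_j=P_k$ or $P_j=P_k^*$. So its modulus is at most
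$C\prod_{j<k}d(P_j,P_k)\,d(P_j,P_k^*)$. By symmetry we may restrict to the region where $P_1$ is closest to
$P$. There $d(P_1,P_k)\le2d(P_k,P)$, and the Jacobian is at most $CF/d(P_1,P)$.

It therefore suffices to prove
\begin{equation}
\int_{\{F\le\delta\}}\frac{F^2}{d(P_1,P)^2}\,dP_1\le C\delta^2 \label{A.1}
\end{equation}
for all $\delta>0$, uniformly in $P_2,\dots,P_p$, where $dP_1$ is the area measure. As a function of $P_1$,
$F=F_0\,d(P_1,P)\prod_{k\ge2}d(P_1,P_k^*)$ with a constant $F_0\ge0$, and we may assume $F_0>0$.

For dyadic $s$ put $m_s=F_0\,s\prod_{k\ge2}(s+d(P,P_k^*))$. On the annulus $s/2<d(P_1,P)\le s$ one has
\[
F\asymp m_s\prod_{k\ge2}\min\{1,d(P_1,P_k^*)/s\}.
\]
Hence the part of the annulus where $F\le\delta$ has area at most $Cs^2(\delta/m_s)^{2/p}$. The annulus
therefore contributes at most $C\min\{m_s^2,\,\delta^2(\delta/m_s)^{2/p}\}$ to \eqref{A.1}. Since
$m_{s/2}\le m_s/2$, the sum over $s$ is dominated by two geometric series, and \eqref{A.1} follows.

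Finally, take a maximal $\delta$-separated subset of $\{\|\theta\|\le\delta\}$. The balls of radius $\delta/2$
about its points are disjoint and lie in $\{\|\theta\|\le C\delta\}$. So it has at most $C\delta^{2-2p}$ points.
Translating it by $-tv$, for $t\in[0,1]\cap\delta\bbZ$, gives the centers of the required balls.
\end{proof}

\section{A Lattice Point Estimate} \label{sB}

We keep the notation $\lambda_\parallel\in\bbR$, $\lambda_\perp\in E$ of Section \ref{s4}. The following lemma
says that, at suitable time scales, the near-returns of the flow can concentrate only along two directions.

\begin{lemma} \label{lB.1}
Assume \eqref{4.1}. Then there are $\rho_0,C>0$, a sequence $T_k\to\infty$, and unit vectors $e_1,e_2\in E$ such
that the sets
$\Lambda_k=\{\lambda\in\Lambda\setminus\{0\}\,|\,|\lambda_\parallel|\le T_k,\ |\lambda_\perp|\le\rho_0\}$ satisfy
\begin{equation}
N_k(\rho):=\#\{\lambda\in\Lambda_k\,|\,|\lambda_\perp|\le\rho\}\le CT_k\rho,\quad 0<\rho\le\rho_0. \label{B.1}
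\end{equation}
Moreover, for every $\eta\in(0,1)$ there is a constant $C_\eta$ such that, for all large $k$,
\begin{equation}
\sum_{\substack{\lambda\in\Lambda_k\\
\dist(\lambda_\perp,\bbR e_j)\ge\eta|\lambda_\perp|,\ j=1,2}}
\frac1{|\lambda_\perp|}\le C_\eta T_k. \label{B.2}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{4.1}, there are real linear forms $\xi_1,\xi_2$ on $\bbC^p$, integer-valued on $\Lambda$, such that
$\omega=\xi_2(v)/\xi_1(v)$ is irrational. Since $\omega\xi_1-\xi_2$ annihilates $v$,
\[
\dist(\omega\xi_1(\lambda),\bbZ)\le C|\lambda_\perp|,\quad\lambda\in\Lambda.
\]
Choose $\rho_0$ so small that no $\lambda\in\Lambda\setminus\{0\}$ with $|\lambda_\perp|\le2\rho_0$ satisfies
$\xi_1(\lambda)=0$ or $\lambda_\parallel=0$. This is possible because $\Lambda$ is discrete and $\xi_1(v)\neq0$.

Let $q_k$ be the denominators of the convergents of $\omega$, and put $T_k=cq_k$ with $c$ small. Then, for large
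$k$, $\xi_1$ maps $\Lambda_k\cup\{0\}$ injectively into the integers $n$ with $|n|\le q_k/4$. The corresponding
points $n\omega$ are $(2q_k)^{-1}$-separated modulo $1$. This proves \eqref{B.1}.

We prove \eqref{B.2} first with vectors $e_1,e_2$ depending on $k$, but with constants independent of $k$. Write
$T=T_k$, $N=N_k$, and $K_\rho=\{|\lambda_\parallel|\le T,\ |\lambda_\perp|\le\rho\}$. The real spans $V_\rho$ of
$\Lambda\cap K_\rho$, $\rho\le\rho_0$, increase with $\rho$. So at most one space $V$ of each dimension $j\ge1$
occurs among them.

By the choice of $\rho_0$, such a space $V\subseteq\bbR\times E$ is not contained in $E$. Hence
\[
V=V_0\oplus\bbR(1,u),\qquad V_0=V\cap E,\quad u\in E,\quad u\perp V_0.
\]
If $j=1$ occurs, let $e_1$ span $\bbR u$; here $u\neq0$ by \eqref{4.1}. If $j=2$ occurs, let $e_2$ span $V_0$.
Otherwise choose these vectors arbitrarily.

We recall a standard counting fact. If a symmetric convex body $K$ in a $j$-dimensional space contains $j$
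linearly independent points of a lattice of covolume $\Delta$, then the number of lattice points in $K$ is
$\asymp\vol(K)/\Delta$, with constants depending only on $j$. The lower bound is van der Corput's form of
Minkowski's theorem. The upper bound holds because $jK$ contains a fundamental domain. Applied to $K_\rho\cap V$,
this gives
\begin{equation}
N(\rho)\asymp c_V\,\rho^{j-1}\min\{T,\rho/|u|\}\quad\text{whenever }V_\rho=V, \label{B.3}
\end{equation}
where $c_V$ is independent of $\rho$, and $\rho/|u|=\infty$ if $u=0$.

Split the sum in \eqref{B.2} into shells $\rho/2<|\lambda_\perp|\le\rho$, where $\rho=2^{-i}\rho_0$, and group the
shells according to $j=\dim V_\rho$. A shell contributes at most $2N(\rho)/\rho$. We consider three cases.

If $j=1$, the shell contributes nothing, because $\lambda_\perp\in\bbR e_1$.

If $j=2$, each $\lambda$ in the shell has $\dist(\lambda_\perp,\bbR e_2)\le T|u|$. So only shells with
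$\rho\le2T|u|/\eta$ contribute. For these, \eqref{B.3} gives $N(\rho)\asymp c_V\rho^2/|u|$, with constants
depending on $\eta$.

If $j\ge3$, the right-hand side of \eqref{B.3}, divided by $\rho^2$, is nondecreasing in $\rho$.

In the last two cases, let $\rho_*$ be the largest contributing radius in the group. By \eqref{B.1}, every
contributing shell of the group satisfies
\[
\frac{N(\rho)}\rho\le C_\eta\frac\rho{\rho_*}\,\frac{N(\rho_*)}{\rho_*}\le C_\eta T\frac\rho{\rho_*}.
\]
Summing over the dyadic $\rho\le\rho_*$, and over the at most $2p$ groups, gives \eqref{B.2}.

Finally, pass to a subsequence along which the vectors $e_1,e_2$ converge. The estimate just proved, with $\eta/2$
in place of $\eta$, yields \eqref{B.2} for the limit vectors.
\end{proof}

\end{document}
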